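\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\urho}{\underline{\rho}}
\newcommand{\Lt}{L_{\mathrm{test}}}
\newcommand{\Le}{L_{\mathrm{est}}}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\numberwithin{equation}{section}

\title{Testing the homogeneity of a Poisson process is at most quadratically easier than estimating its intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare testing and estimation for a Poisson process over general classes of intensities. For every symmetric convex class of bounded perturbations of a constant, and for quasi-norm balls such as weak Besov bodies, we prove that a test of homogeneity with separation rate $\rho$ at exposure $L$ implies an estimator with error of order $\rho$ at exposure of order $L^2\rho^2$. The inequality is dimension free and sharp. It also holds in the density and Gaussian white noise models; in the latter it was known for orthosymmetric convex bodies, up to a logarithmic factor. We then show that every adaptive test obeys a Kraft inequality, so that the $\ln\ln L$ price of adaptation is not specific to Besov bodies. Finally, we prove a Fano inequality for tests. In any i.i.d.\ model and for any distance, it turns a packing into a lower bound for goodness-of-fit testing over a convex class, and for two-sample testing over an arbitrary class.
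\end{abstract}

\section{Introduction}

When failures, neuronal spikes or occurrences of a motif along a genome are modeled by a Poisson process, two questions come in turn: is the intensity constant, and if not, what does it look like? The first question should require less data than the second. Our purpose is to determine how much less it can require, without assuming any particular form for the class of intensities.

We observe a Poisson process $N$ on $[0,1]$ with intensity $s$ with respect to $L\,dx$, and we call $L$ the exposure. The null hypothesis $(H_0)$ states that $s$ is constant.

Over Sobolev or Besov balls of smoothness $\delta$, the minimax rate of testing is $L^{-2\delta/(4\delta+1)}$ (Ingster \cite{Ing}, Ingster and Kutoyants \cite{IK}), while the rate of estimation is $L^{-\delta/(2\delta+1)}$. Fromont, Laurent and Reynaud-Bouret \cite{FLR} discovered a different behavior over some weak Besov bodies, where the two rates coincide. Their adaptive tests lose a $\ln\ln L$ factor in the first situation and nothing in the second. If $\Lt(\e)$ and $\Le(\e)$ denote the exposures needed to test and to estimate at accuracy $\e$, the two behaviors read
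$$\Le\asymp \e^2\Lt^2\qquad\text{and}\qquad \Le\asymp\Lt .$$
It is natural to ask whether these are the two extremes, or whether some other class allows a larger saving.

Gerber and Polyanskiy \cite{GP} observed that the first relation holds in several unrelated models. In the Gaussian sequence model, it holds for convex, orthosymmetric and quadratically convex sets, by a result of Neykov \cite{Ney}, and it fails for some $\ell_1$ bodies (see Baraud \cite{Bar} and \cite{JP}). The work closest to ours is that of Jia and Polyanskiy \cite{JP}. They prove that $\Le\lesssim\e^2\Lt^2\log d$ for convex orthosymmetric subsets of $\mathbb{R}^d$, as a step toward a theory of testing based on metric entropy. Their prior is extracted from soft thresholding, and so depends on a basis in which the class is invariant under sign changes. Classes of intensities, which carry pointwise constraints, seldom have such a basis. In a related direction, Abdalla, Paouris and Vershynin \cite{APV} bound from below the Gaussian detection radius of a set of directions through a correlation functional.

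Let us fix the notation. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $\mathbb{L}^2([0,1])$, and we set
$$\mathcal{C}=\Big\{f:\ \int_0^1 f=0,\ \|f\|_\infty\le 1\Big\}.$$
The alternatives are $s=1+f$, with $f$ in a class $K\subset\mathcal{C}$, so that $\|f\|$ is the distance from $s$ to the constants. Another mean level amounts to a change of $L$. Tests may be randomized, and throughout the paper $\alpha,\beta\in\,]0,1/4]$. The uniform separation rate of a test $\Phi$ is
$$\rho(\Phi,K,\beta)=\inf\{\rho>0:\ \PP_f(\Phi=0)\le\beta\ \text{for all } f\in K \text{ with } \|f\|>\rho\},$$
and $\urho_L(K,\alpha,\beta)$ is its infimum over the tests of level $\alpha$ at exposure $L$. The minimax estimation risk at exposure $T$ is
$$\R(K,T)=\inf_{\hat f}\sup_{f\in K}\EE_f\|\hat f-f\|^2 .$$

We prove that the two behaviors above are indeed the extremes. Up to constants, which also affect $\e$,
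$$\Lt\ \lesssim\ \Le\ \lesssim\ \e^2\Lt^2$$
for every symmetric convex class. The first inequality is elementary and the second one is our main result. We also obtain the dependence on the level and a general constraint on adaptive tests. We then remove the symmetry for goodness-of-fit testing, and both symmetry and convexity for the two-sample problem. To our knowledge, none of these lower bounds was known in such generality, even in the Gaussian model.

The proofs use the posterior distribution of a difficult estimation problem as a prior for the testing problem. The difference of two posterior draws is large, because estimation is difficult. It is also a difference of two copies of the noise, hence it is nearly orthogonal to every fixed direction. This is what Ingster's second moment method \cite{Ing} requires. The exchangeability of the signal with a posterior draw is known as the Nishimori identity; see \cite{MNSZ} for another use. Section \ref{s:gen} relies on a telescoping of conditional informations that we borrow from the pinning lemma \cite{Mon,RT} and from finite de Finetti theorems \cite{BGK}.

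Section \ref{s:low} contains the lower bound. Section \ref{s:tests} describes two tests showing that it is sharp. Adaptation is studied in Section \ref{s:adapt} and the other testing problems in Section \ref{s:gen}. The proofs are gathered in Section \ref{s:proofs}.

\section{Lower bounds for the minimax separation rates over general classes}\label{s:low}

We say that a nonempty set $K$ is a \emph{quasi-ball with constant} $A\ge1$ if
$$\lambda K\subset K\ \text{ for all }\lambda\in[0,1],\qquad\text{and}\qquad K-K\subset 2AK .$$
Every symmetric convex set is a quasi-ball with $A=1$. The weak Besov condition of \cite{FLR} amounts, up to constants, to a bound on a weak $\ell_p$ quasi-norm of the Haar coefficients, and it also defines a quasi-ball. Finite intersections of quasi-balls are quasi-balls.

We consider two other models along with the Poisson one. In the \emph{density model}, we observe $L$ independent variables with density $1+f$, and exposures are integers. In the \emph{white noise model}, we observe $Y=f+L^{-1/2}\xi$, where $\xi$ is a white noise on a separable Hilbert space; there $K$ may be any bounded quasi-ball, with no pointwise constraint. In both models the null hypothesis is $f=0$.

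\begin{Th}\label{t:main}
Let $K\subset\mathcal{C}$ be a quasi-ball with constant $A$, and let $\urho=\urho_L(K,\alpha,\beta)$. Then
\begin{equation}\label{e:main}
\R(K,T)\le 4A^2\urho^{\,2}\qquad\text{for every}\qquad T>\frac{4L^2\urho^{\,2}}{\ln(1/\alpha)} .
\end{equation}
In particular,
\begin{equation}\label{e:inf}
\urho^{\,2}\ \ge\ \frac1{8A^2}\,\inf_{T>0}\Big\{\R(K,T)+\frac{T\ln(1/\alpha)}{L^2}\Big\}.
\end{equation}
Inequality \eqref{e:main} also holds in the density and white noise models.
\end{Th}

\emph{Comments.}
\begin{enumerate}
\item If $\R(K,T)\ge aT^{-2\delta/(2\delta+1)}$ for $T\ge1$, then \eqref{e:inf} gives $\urho\ge cL^{-2\delta/(4\delta+1)}$ for $L\geq 1$. Thus, among all the quasi-balls with a given polynomial rate of estimation, Sobolev balls are the easiest to test.
\item In the white noise model, with $\alpha=\beta=1/4$ and $K$ symmetric and convex, \eqref{e:main} gives
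$$\Le(2\e)\le 3\,\e^2\Lt(\e)^2 .$$
The bound of \cite{JP} is $\Le(\sqrt2\,\e)\le128\log(2d)\,\e^2\Lt(\e)^2$, for orthosymmetric convex compact subsets of $\mathbb{R}^d$.
\item Some symmetry is needed when the null hypothesis is fixed, as shown in \cite{JP} by a circular cone tested at its apex. The interval $[0,1]$ plays no role and may be replaced by any standard probability space.
\end{enumerate}

\section{Two tests of homogeneity}\label{s:tests}

The two tests of this section are of a classical kind. Their role is to show that Theorem \ref{t:main} cannot be improved. Both are calibrated conditionally on the number of points, so that their level is $\alpha$ under every constant intensity.

\subsection{A test based on an estimator}

Split the points of $N$ by fair coin tosses into two independent processes with exposure $L/2$. From the first one, compute a minimax estimator $\hat f$ over $K$, with values in $\mathcal{C}$ (see Lemma \ref{l:minimax}). Let $X_1,\dots,X_n$ be the points of the second one, and set
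$$\Phi^{(1)}=\1\Big\{\sum_{l=1}^n\hat f(X_l)>\|\hat f\|\sqrt{2n\ln(1/\alpha)}+\ln(1/\alpha)\Big\}.$$

\subsection{A test based on a projection}

Let $V$ be a space of square integrable functions with integral zero and of dimension $D$. Let $\Pi_V$ be the orthogonal projection onto $V$ and $H$ its kernel. With $X_1,\dots,X_n$ now denoting all the points of $N$, set
$$\Phi^{(2)}=\1\Big\{\sum_{l\ne l'}H(X_l,X_{l'})>n\sqrt{2D/\alpha}\Big\}.$$
For Haar spaces, this is the statistic used in \cite{FLR}.

\subsection{Uniform separation rates}

\begin{Prop}\label{p:tests}
Let $K\subset\mathcal{C}$ be a quasi-ball. Both tests have level $\alpha$, and
\begin{align*}
\rho(\Phi^{(1)},K,\beta)^2&\le C(\beta)\Big\{\R(K,L)+\frac{\ln(1/\alpha)}{L}\Big\},\\
\rho(\Phi^{(2)},K,\beta)^2&\le \sup_{f\in K}\|f-\Pi_Vf\|^2+C(\alpha,\beta)\frac{\sqrt D}{L}.
\end{align*}
\end{Prop}

Hence, up to constants, $\urho^{\,2}$ lies between the infimum of the function of $T$ in \eqref{e:inf} and its value at $T=L$. Let us introduce the usual risk bound for projection estimators,
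$$\R_{\mathrm{proj}}(K,T)=\inf_V\Big\{\sup_{f\in K}\|f-\Pi_Vf\|^2+\frac{\dim V}{T}\Big\}.$$

\begin{Cor}\label{c:sharp}
Let $K\subset\mathcal{C}$ be a quasi-ball with constant $A$.

$(i)$ If $\R_{\mathrm{proj}}(K,T)\le B\,\R(K,T)$ for all $T$, then, with constants depending only on $A,B,\alpha,\beta$,
$$\urho_L(K,\alpha,\beta)^2\asymp\inf_{T>0}\{\R(K,T)+T/L^2\}.$$

$(ii)$ If $\alpha_L=\exp(-L\R(K,L))\le1/4$, then, with constants depending only on $A,\beta$,
$$\urho_L(K,\alpha_L,\beta)^2\asymp\R(K,L).$$
\end{Cor}

\emph{Comments.}
\begin{enumerate}
\item By $(i)$, whenever projection estimators are rate optimal, so are projection tests, and the rate of testing is an explicit function of the rate of estimation. By $(ii)$, inequality \eqref{e:inf} is sharp for every quasi-ball at a suitable level.
\item Part $(ii)$ links the two phenomena found in \cite{FLR}. Testing at a fixed level is as difficult as estimation exactly when the level can be lowered to $\alpha_L$ at the cost of a constant. In that case, a Bonferroni correction over as many as $\alpha/\alpha_L$ tests is free.
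\item The whole range between the two extremes occurs. Fix $\gamma>1/2$ and intersect a Besov body of smoothness $\delta\in[\gamma/2,\gamma]$ with a weak Besov body of index $\gamma$. Up to logarithmic factors, the rate of estimation stays equal to $L^{-\gamma/(2\gamma+1)}$ \cite{RR}, while the rate of testing is $L^{-2\delta/(4\delta+1)}$ \cite{FLR}. The rate of estimation alone therefore cannot locate the rate of testing more precisely.
\end{enumerate}

\section{Lower bounds for adaptive tests}\label{s:adapt}

We now consider a single test that has to be powerful over several classes. In the next statement, $D_j$ plays the role of the dimension of the $j$th class at the scale $r_j$.

\begin{Th}\label{t:kraft}
For $j=1,\dots,m$, let $K_j\subset\mathcal{C}$ be a quasi-ball with constant $A_j$, and let $T_j\ge L$ and $r_j>0$ satisfy $4A_j^2r_j^2<\R(K_j,T_j)$. Set $D_j=T_jr_j^2$, define $W_j$ by
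$$r_j^2=\frac{\sqrt{D_jW_j}}{L},$$
and assume that $D_{j+1}\ge4D_j$ for $j<m$. If a level $\alpha$ test has power at least $1-\beta$ against every $f\in K_j$ with $\|f\|\ge r_j$, for every $j$, then
$$\sum_{j=1}^m e^{-2W_j}\le12\,\alpha .$$
The same holds in the density and white noise models.
\end{Th}

\begin{Cor}\label{c:loglog}
Let $0<\delta_1<\delta_2$, and let $K_\delta\subset\mathcal{C}$, $\delta\in[\delta_1,\delta_2]$, be quasi-balls with a common constant $A$. Assume that $\R(K_\delta,T)\ge aT^{-2\delta/(2\delta+1)}$ for some $a>0$, all $\delta$ and all $T\ge1$. There exists $c=c(a,A)>0$ such that, for $L$ large enough, every level $\alpha$ test $\Phi$ satisfies
$$\rho(\Phi,K_\delta,\beta)\ge c\Big(\frac{\sqrt{\ln\ln L}}{L}\Big)^{\frac{2\delta}{4\delta+1}}\qquad\text{for some }\delta\in[\delta_1,\delta_2].$$
\end{Cor}

\emph{Comments.}
\begin{enumerate}
\item The aggregated test of \cite{FLR} uses weights with $\sum_Je^{-W_J}\le1$, and its separation rate involves $\sqrt{D_JW_J}/L$. Theorem \ref{t:kraft} shows that any test, however it is built, has to share its level in this way.
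\item The $\ln\ln L$ factor was shown to be necessary over Besov scales by Spokoiny \cite{Spo} and Ingster \cite{Ing2}, who use the orthogonality of the resolution levels. In Corollary \ref{c:loglog}, the classes need not be nested or related to one another. The factor is attained over Besov bodies by the test of \cite{FLR}.
\end{enumerate}

\section{Goodness-of-fit and two-sample problems}\label{s:gen}

Let $\mathcal{P}$ be any set of probability measures on a measurable space, let $d$ be any distance on $\mathcal{P}$, and let $\e>0$. We consider two assumptions.
\begin{itemize}
\item[(G)] $\mathcal{P}$ is convex. For every $P_0\in\mathcal{P}$, some test based on $n$ independent observations from $P\in\mathcal{P}$ has level $\alpha$ when $P=P_0$, and power at least $1-\beta$ when $d(P,P_0)>\e$. In this case we set $m=n$.
\item[(S)] Some test based on independent samples of sizes $n$ and $m$ from $P,P'\in\mathcal{P}$ has level $\alpha$ when $P=P'$, and power at least $1-\beta$ when $d(P,P')>\e$.
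\end{itemize}
The sample sizes may also be independent Poisson variables with means $n$ and $m$. Assumption (S) covers the two-sample problem for Poisson processes studied in \cite{FLR2}.

\begin{Th}\label{t:fano}
Assume (G) or (S). Let $P_1,\dots,P_M\in\mathcal{P}$ satisfy $\KL(P_i\|Q)\le\kappa$ for all $i$ and some probability measure $Q$.

$(i)$ For every prior $\nu$ on $\{P_1,\dots,P_M\}$ and every integer $T\ge1$, some estimator $\hat P$ with values in this set, based on $T-1$ observations, satisfies
$$\int P^{\otimes(T-1)}\big(d(\hat P,P)\le2\e\big)\,d\nu(P)\ \ge\ 1-\alpha-\beta-\sqrt{\frac{nm\kappa}{2T}} .$$

$(ii)$ If $d(P_i,P_j)>2\e$ for all $i\ne j$, then
$$\ln M\le32\,nm\,\kappa^2+3 .$$
\end{Th}

The assumptions of $(ii)$ are those of Fano's method, which shows that estimation requires about $\ln M/\kappa$ observations. The same packing thus shows that testing requires about $\sqrt{\ln M}/\kappa$ observations. For intensities, we obtain the following counterpart of Theorem \ref{t:main}.

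\begin{Cor}\label{c:any}
Let $\mathcal{S}$ be any class of intensities with values in $[a,b]$, where $0<a<b$. For $\eta>0$, let $L_\eta$ be an exposure at which the $\mathbb{L}^2$ separation $\eta$ is achieved over $\mathcal{S}$, either by a two-sample test or, if $\mathcal{S}$ is convex, by a goodness-of-fit test of each $s_0\in\mathcal{S}$. There exists $C=C(a,b)$ such that the minimax risk for estimating $s\in\mathcal{S}$ at exposure $T$ is at most $C\e^2$ whenever
$$T\ge C\sup_{\eta\ge\e}\big(\eta^2L_\eta^2+\eta^{-2}\big).$$
If $\mathcal{S}$ is convex, the supremum can be replaced by the value at $\eta=\e$.
\end{Cor}

\emph{Comments.}
\begin{enumerate}
\item For distributions on $k$ symbols in total variation, the usual packing has $\ln M\asymp k$ and $\kappa\asymp\e^2$. Part $(ii)$ then gives the optimal bound $n\gtrsim\sqrt k/\e^2$ of Paninski \cite{Pan}.
\item Convexity cannot be dropped from (G). On the unit sphere of $\mathbb{R}^k$, we have $\langle\theta_0,\theta_0-\theta\rangle=\|\theta-\theta_0\|^2/2$. A linear test of the Gaussian mean $\theta_0$ therefore needs $O(\e^{-4})$ observations whatever $k$, while estimation needs a number growing with $k$.
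\item Some control of the information $\kappa$ is also necessary, even for convex classes. Fix $\eta\in\,]0,1/2]$. For $\theta\in\{-1,1\}^k$, let $P_\theta$ output $(i,\theta_i)$, with $i$ uniform, with probability $1-\eta$, and a vector $Y\sim\mathcal{N}(\theta,\sqrt k\,I_k)$ otherwise. Let $\mathcal{P}$ be the convex hull of the $P_\theta$'s. If $P,P_0\in\mathcal{P}$ are more than $2\eta$ apart in total variation, the means $\mu,\mu_0$ of their mixing distributions satisfy $\|\mu-\mu_0\|_1\ge2\eta k$, hence $\|\mu-\mu_0\|^2\ge4\eta^2k$. For two independent vectors $Y,Y'$, the statistic $\langle Y-\mu_0,Y'-\mu_0\rangle$ has mean $\|\mu-\mu_0\|^2$ and second moment at most $25k^2$. So (G) holds with $\e=2\eta$ and $n$ independent of $k$. On the other hand, the $P_\theta$'s satisfy $\kappa\le1+\sqrt k$, and $e^{k/8}$ of them are $1/8$-separated. By Fano's inequality, estimation within $1/20$ requires at least of order $\sqrt k$ observations.
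\end{enumerate}

\section{Proofs}\label{s:proofs}

\subsection{Preliminary results}

We treat the three models together. In the white noise model, $\mathcal{C}$ stands for a closed ball containing $K$, and the conditions on $\|v\|_\infty$ below are not needed.

\begin{Lemma}\label{l:minimax}
The risk $\R(K,T)$ is attained by an estimator with values in $\mathcal{C}$. It equals the supremum of the Bayes risks of the finitely supported priors on $K$.
\end{Lemma}

\begin{proof}
By Jensen's inequality and by projection onto the closed convex set $\mathcal{C}$, we may restrict ourselves to nonrandomized estimators with values in $\mathcal{C}$. All the laws $\PP_f$ are dominated by $\PP_0$. These estimators form a bounded closed convex subset of the Hilbert space of vector-valued square integrable functions under $\PP_0$, hence a weakly compact one. On this set, $\hat f\mapsto\EE_f\|\hat f-f\|^2$ is convex, and it is norm continuous by bounded convergence. It is therefore weakly lower semicontinuous.

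The minimax theorem \cite{Fan} states that $\min_x\sup_yF=\sup_y\min_xF$ when $x$ ranges over a compact convex set, $y$ ranges over a convex set, and $F$ is convex and lower semicontinuous in $x$ and affine in $y$. We apply it to the integrated risk, $y$ being a finitely supported prior.
\end{proof}

The next lemma is the second moment method of Ingster \cite{Ing}.

\begin{Lemma}\label{l:second}
Let $\pi$ be a finitely supported prior on $\mathcal{C}$, and let
$$\mathcal{E}(\pi)=\iint e^{L\langle u,u'\rangle}\,d\pi(u)\,d\pi(u').$$
The average power under $\pi$ of a level $\alpha$ test is at most $\sqrt{\alpha\,\mathcal{E}(\pi)}$, and also at most $\alpha+\sqrt{\alpha(\mathcal{E}(\pi)-1)}$.
\end{Lemma}

\begin{proof}
Let $\Lambda_u=d\PP_u/d\PP_0$ at exposure $L$. Then $\EE_0[\Lambda_u\Lambda_{u'}]$ equals $e^{L\langle u,u'\rangle}$ in the Poisson and white noise models, and $(1+\langle u,u'\rangle)^L\le e^{L\langle u,u'\rangle}$ in the density model. So $\Lambda=\int\Lambda_u\,d\pi(u)$ has mean $1$ and second moment at most $\mathcal{E}(\pi)$. It remains to apply the Cauchy--Schwarz inequality to $\EE_0[\Lambda\Phi]$ and to $\EE_0[(\Lambda-1)\Phi]$.
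\end{proof}

The main step is the construction of the following prior.

\begin{Prop}\label{p:prior}
Let $K$ be a quasi-ball with constant $A$, and let $r>0$ satisfy $4A^2r^2<\R(K,T)$. There exists a finitely supported prior $\pi$ on $\{u\in K:\|u\|=r\}$ such that
\begin{equation}\label{e:subg}
\int e^{\langle v,u\rangle}\,d\pi(u)\le\exp\Big(\frac{2\|v\|^2}{T}\Big)\qquad\text{whenever }\|v\|_\infty\le T .
\end{equation}
\end{Prop}

\begin{proof}
By Lemma \ref{l:minimax}, some finitely supported prior $\nu$ on $K$ has Bayes risk $B>4A^2r^2$ at exposure $T$. Draw $f$ from $\nu$, then an observation $N$ at exposure $T$ from $\PP_f$. Given $N$, draw $f'$ from the posterior distribution, independently of $f$. The triples $(N,f,f')$ and $(N,f',f)$ have the same law, and $\EE\|f-f'\|^2=2B$. Consequently
$$g=\frac{f-f'}{2A}$$
belongs to $K$, has a symmetric law, and satisfies $\EE\|g\|^2=B/(2A^2)>2r^2$.

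\emph{Step 1: exponential moments of $g$.} Fix $v$ with $\|v\|_\infty\le T$, and set
$$Z_f=\frac1T\int v\,dN-\int_0^1v\,(1+f).$$
Since $e^x-1-x\le x^2$ for $|x|\le1$ and $1+f\le2$, the exponential formula for Poisson processes gives
\begin{equation}\label{e:mgf}
\EE\big[e^{\pm Z_f}\mid f\big]=\exp\Big(T\int_0^1\big(e^{\pm v/T}-1\mp v/T\big)(1+f)\Big)\le e^{2\|v\|^2/T}.
\end{equation}
In the density model, $N$ is the sum of the Dirac masses at the $T$ observations, and the equality in \eqref{e:mgf} becomes an upper bound because $1+x\le e^x$. In the white noise model, we take $Z_f=\langle v,Y\rangle-\langle v,f\rangle$, which is centered Gaussian with variance $\|v\|^2/T$, so that the final bound holds again.

Define $Z_{f'}$ by the same formula, with the same observation. Then $Z_{f'}$ has the same law as $Z_f$, and $\langle v,f-f'\rangle=Z_{f'}-Z_f$. As $A\ge1$ and $\cosh$ is even and convex,
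\begin{equation}\label{e:cosh}
\EE\cosh\langle v,g\rangle\le\EE\cosh\frac{Z_{f'}-Z_f}{2}\le\EE\cosh Z_f\le e^{2\|v\|^2/T}.
\end{equation}

\emph{Step 2: normalization.} Let $w=\|g\|^2\1\{\|g\|>r\}$. Then $\EE w\ge\EE\|g\|^2-r^2>r^2$. Let $\pi$ be the law of $u=rg/\|g\|$ under the probability measure with density $w/\EE w$. It is symmetric and finitely supported. Since $r/\|g\|<1$ when $w>0$, it is carried by $\{u\in K:\|u\|=r\}$.

The power series of $\cosh$ shows that $\cosh(\lambda x)-1\le\lambda^2(\cosh x-1)$ for $\lambda\in[0,1]$. Taking $\lambda=r/\|g\|$, we obtain
$$\int e^{\langle v,u\rangle}d\pi(u)-1=\int\big(\cosh\langle v,u\rangle-1\big)\,d\pi(u)\le\frac{r^2}{\EE w}\,\EE\big[\cosh\langle v,g\rangle-1\big].$$
We conclude with \eqref{e:cosh} and $\EE w>r^2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Set $\ell=\ln(1/\alpha)$. Suppose that \eqref{e:main} fails for some $T>4L^2\urho^{\,2}/\ell$. We can then choose $r>\urho$ such that
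$$4A^2r^2<\R(K,T)\qquad\text{and}\qquad r^2\le\frac{T\ell}{4L^2}.$$

If $T\ge L$, let $\pi$ be given by Proposition \ref{p:prior}. Applying \eqref{e:subg} with $v=Lu'$ gives $\mathcal{E}(\pi)\le\exp(2L^2r^2/T)\le e^{\ell/2}$.

If $T<L$, the zero estimator shows that $r^2<\R(K,T)\le\sup_{f\in K}\|f\|^2$. Hence $K$ contains an element of norm $r$. The Dirac mass $\pi$ at this element satisfies $\mathcal{E}(\pi)=e^{Lr^2}\le e^{\ell/2}$.

In both cases, Lemma \ref{l:second} bounds the average power of any level $\alpha$ test by $\alpha^{1/4}\le4^{-1/4}<1-\beta$. Since $\pi$ is carried by elements of $K$ of norm $r$, this implies $\urho\ge r$, a contradiction. Inequality \eqref{e:inf} follows from \eqref{e:main} by letting $T$ decrease to $4L^2\urho^{\,2}/\ell$. \qed

\subsection{Proofs of Proposition \ref{p:tests} and Corollary \ref{c:sharp}}

Under $(H_0)$ and given $n$, the points are independent and uniform on $[0,1]$. The level of $\Phi^{(1)}$ then follows from Bernstein's inequality, conditionally on $\hat f$. The statistic of $\Phi^{(2)}$ is centered with variance $2n(n-1)D$, so its level follows from Chebyshev's inequality.

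\emph{Power of $\Phi^{(1)}$.} Adding an independent homogeneous process turns an observation of $f$ at exposure $L/2$ into an observation of $f/2\in K$ at exposure $L$. Hence $\R(K,L/2)\le4\R(K,L)$.

Assume that $\|f\|^2\ge48\R(K,L)/\beta$. With probability at least $1-\beta/3$, we have $\|\hat f-f\|\le\|f\|/2$, and then $\langle\hat f,f\rangle\ge\|f\|^2/2$ and $\|\hat f\|\le2\|f\|$. Given $\hat f$, the statistic has mean $L\langle\hat f,f\rangle/2$ and variance at most $L\|\hat f\|^2$. Moreover $\EE n=L/2$. By the inequalities of Chebyshev and Markov, outside a further event of probability $2\beta/3$, the statistic is at least $L\|f\|^2/4-C(\beta)\sqrt L\|f\|$ and the threshold is at most $C(\beta)\sqrt{L\ell}\,\|f\|+\ell$. As $\ell\ge1$, the test then rejects provided that $L\|f\|^2\ge C'(\beta)\ell$.

\emph{Power of $\Phi^{(2)}$.} The case $D=0$ is trivial. Otherwise, the statistic has mean $L^2\|\Pi_Vf\|^2$ and variance
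$$4L^3\int(\Pi_Vf)^2s+2L^2\iint H(x,y)^2s(x)s(y)\,dx\,dy\le8L^3\|\Pi_Vf\|^2+8L^2D .$$
Also, $n\le2L/\beta$ with probability at least $1-\beta/2$. By Chebyshev's inequality, the power is at least $1-\beta$ when $\|\Pi_Vf\|^2\ge C(\alpha,\beta)\sqrt D/L$. Pythagoras' theorem gives the announced bound.

\emph{Corollary \ref{c:sharp}.} For $(i)$, combine \eqref{e:inf}, the bound for $\Phi^{(2)}$ and the inequality $\sqrt D/L\le D/T+T/L^2$. For $(ii)$, the upper bound is given by $\Phi^{(1)}$. The lower bound follows from \eqref{e:inf}, because $\R(K,T)\ge\R(K,L)$ when $T\le L$, and $T\ln(1/\alpha_L)/L^2\ge\R(K,L)$ when $T\ge L$. \qed

\subsection{Proofs of Theorem \ref{t:kraft} and Corollary \ref{c:loglog}}

Let $\pi_j$ be the prior given by Proposition \ref{p:prior} for $(K_j,T_j,r_j)$, and note that $W_j=L^2r_j^2/T_j$. For $j\le k$, we apply \eqref{e:subg} to $\pi_k$ with $v=Lu$, where $u$ is drawn from $\pi_j$. This gives
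$$\iint e^{L\langle u,u'\rangle}d\pi_j(u)\,d\pi_k(u')\le\exp\Big(\frac{2L^2r_j^2}{T_k}\Big)=\exp\Big(2\sqrt{W_jW_k}\,\sqrt{D_j/D_k}\Big).$$
We have $\sqrt{D_j/D_k}\le2^{-|j-k|}$, and $e^{xy}-1\le ye^x$ for $x\ge0$ and $y\in[0,1]$. The last expression is therefore at most $1+2^{-|j-k|}e^{W_j+W_k}$.

Set $\Sigma=\sum_je^{-2W_j}$ and $\pi=\Sigma^{-1}\sum_je^{-2W_j}\pi_j$. Then
$$\mathcal{E}(\pi)-1\le\frac1{\Sigma^2}\sum_{j,k}2^{-|j-k|}e^{-W_j}e^{-W_k}\le\frac3{\Sigma^2}\sum_je^{-2W_j}=\frac3\Sigma .$$
By Lemma \ref{l:second}, $1/2\le1-\alpha-\beta\le\sqrt{3\alpha/\Sigma}$. This proves Theorem \ref{t:kraft}.

For the corollary, let $U=L^2/\ln\ln L$, choose $c>0$ with $c^2<\min(a/(4A^2),1/4)$, and set
$$T_\delta=U^{\frac{2\delta+1}{4\delta+1}},\qquad r_\delta^2=c^2\,U^{-\frac{2\delta}{4\delta+1}} .$$
For $L$ large enough, $T_\delta\ge L$ for all $\delta\le\delta_2$, and $4A^2r_\delta^2<\R(K_\delta,T_\delta)$. Moreover,
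$$D_\delta=c^2U^{1/(4\delta+1)}\qquad\text{and}\qquad W_\delta=c^2\ln\ln L\le\tfrac14\ln\ln L .$$
We can select $m\ge c'\ln L$ values of $\delta$ for which the successive $D_\delta$'s have ratio $4$, with $c'>0$ depending on $\delta_1,\delta_2$. For these values, $\sum e^{-2W_\delta}\ge c'\sqrt{\ln L}>12\alpha$ when $L$ is large. By Theorem \ref{t:kraft}, the power of $\Phi$ is less than $1-\beta$ at some $f\in K_\delta$ with $\|f\|\ge r_\delta$, for one of them. Hence $\rho(\Phi,K_\delta,\beta)\ge r_\delta$. \qed

\subsection{Proof of Theorem \ref{t:fano}}

Draw $P$ from $\nu$, and then an i.i.d.\ sequence $X_1,X_2,\dots$ from $P$. Let $\nu_t$ be the posterior distribution given $X_1,\dots,X_t$, and set
$$M_t^{n}=\int P^{\otimes n}\,d\nu_t(P),\qquad\bar P_t=M_t^1,\qquad h_t=\EE\,\KL(P\|\bar P_t).$$
We use the following identity, valid for every probability measure $R$:
\begin{equation}\label{e:comp}
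\int\KL(P^{\otimes n}\|R)\,d\nu_t(P)=\int\KL(P^{\otimes n}\|M_t^n)\,d\nu_t(P)+\KL(M_t^n\|R).
\end{equation}
With $n=1$ and $R=Q$, it shows that $0\le h_t\le\kappa$. For all integers $q,u\ge0$, we deduce that
\begin{equation}\label{e:tele}
\frac1T\sum_{t=0}^{T-1}(h_{t+q}-h_{t+q+u})=\frac1T\sum_{i=0}^{u-1}(h_{q+i}-h_{T+q+i})\le\frac{u\kappa}{T}.
\end{equation}

\emph{Step 1: the posterior mixtures are close to the null hypothesis.} The chain rule gives $\EE\,\KL(P^{\otimes n}\|M_t^n)=\sum_{u<n}h_{t+u}$. Together with \eqref{e:comp}, this yields
\begin{align*}
\EE\,\KL(M_t^n\|\bar P_t^{\otimes n})&=\sum_{u<n}(h_t-h_{t+u}),\\
\EE\,\KL(M_t^{n+m}\|M_t^n\otimes M_t^m)&=\sum_{q<m}(h_{t+q}-h_{t+q+n}).
\end{align*}
By \eqref{e:tele}, the averages of these quantities over $t\in\{0,\dots,T-1\}$ are at most $n(n-1)\kappa/(2T)$ and $nm\kappa/T$. For Poisson sample sizes, we condition on the sizes and average these two bounds. In all cases, the relevant divergence has average at most $nm\kappa/T$.

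Let $\tau_t$ be the total variation distance between the first pair of measures under (G), and between the second pair under (S). By the inequalities of Pinsker and Jensen,
\begin{equation}\label{e:tv}
\frac1T\sum_{t<T}\EE\tau_t\le\sqrt{\frac{nm\kappa}{2T}} .
\end{equation}

\emph{Step 2: the tests force the posterior to concentrate.} Let
$$p_t=\max_i\ \nu_t\{P:d(P,P_i)\le2\e\}.$$
By the triangle inequality, every closed ball of radius $\e$ has $\nu_t$-mass at most $p_t$. Fix $X_1,\dots,X_t$.

Under (G), $\bar P_t$ belongs to $\mathcal{P}$. The test of $P_0=\bar P_t$ accepts with probability at least $1-\alpha$ under $\bar P_t^{\otimes n}$, and at most $\beta+p_t$ under $M_t^n$. Under (S), the test accepts with probability at least $1-\alpha$ under $M_t^{n+m}$, and at most $\beta+p_t$ under $M_t^n\otimes M_t^m$. In both cases,
$$p_t\ge1-\alpha-\beta-\tau_t .$$
By \eqref{e:tv}, there exists $t\le T-1$ such that $\EE p_t\ge1-\alpha-\beta-\sqrt{nm\kappa/(2T)}$. Now $\EE p_t$ is the probability of success of the estimator that returns a $P_i$ attaining the maximum in $p_t$. This proves $(i)$.

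For $(ii)$, assume that $M\geq 2$, take $\nu$ uniform and $T=\lfloor8nm\kappa\rfloor+1$. The estimator of $(i)$ identifies $P$ with probability at least $1/4$. By Fano's inequality, this probability is at most $((T-1)\kappa+\ln2)/\ln M$. Hence $\ln M\le32nm\kappa^2+4\ln2$. \qed

\subsection{Proof of Corollary \ref{c:any}}

To $s\in\mathcal{S}$ we associate the probability measure $P_s$ that has density $s/(2b)$ on $[0,1]$ and puts its remaining mass, at least $1/2$, on an extra point. The map $s\mapsto P_s$ is affine. A sample from $P_s$ of Poisson size with mean $2bL$, restricted to $[0,1]$, is the process at exposure $L$. Bounding the Kullback--Leibler divergence by the chi-square divergence gives
$$\KL(P_s\|P_{s_0})\le\frac{\|s-s_0\|^2}{ab}.$$

Let $e^{D(\eta)}$ be the largest size of a subset of $\mathcal{S}$ whose mutual distances exceed $3\eta$ and which lies in a ball of radius $6\eta$ centered in $\mathcal{S}$. Theorem \ref{t:fano}$(ii)$ gives
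$$D(\eta)\le C_1(a,b)\,(1+\eta^4L_\eta^2).$$
If $\mathcal{S}$ is convex, a homothety shows that $D(\eta)\le D(\e)$ for $\eta\ge\e$. In either case, if $C$ is large enough, the assumption on $T$ implies that $T\e^2\ge1$ and that $D(\eta)\le T\eta^2/(128b)$ for all $\eta\ge\e$.

The rest is the argument of Le Cam \cite{LC} and Birg\'e \cite{Bir}. Let $S$ be a maximal subset of $\mathcal{S}$ with mutual distances larger than $3\e$. The part of $\mathcal{S}$ lying in a ball of radius $6\eta$ centered in $\mathcal{S}$ is covered by $e^{D(\eta)}$ balls of radius $3\eta$ centered in $\mathcal{S}$. By induction on $k$, a ball of radius $6\cdot2^k\e$ centered in $\mathcal{S}$ contains at most
$$\exp\Big(\sum_{j=0}^kD(2^j\e)\Big)\le\exp\Big(\frac{T4^k\e^2}{64b}\Big)$$
points of $S$. In particular, $S$ is finite.

Let $\hat s$ minimize $\|u\|^2-\frac2T\int u\,dN$ over $u\in S$, and let $u_0\in S$ be within $3\e$ of the true intensity $s$. If $\hat s=u$ and $\|u-u_0\|\ge12\e$, then
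$$\frac2T\int(u-u_0)(dN-Ts\,dx)\ge\|u-s\|^2-\|u_0-s\|^2\ge\frac12\|u-u_0\|^2 .$$
As in \eqref{e:mgf}, we have $\EE\exp\int v\,(dN-Ts\,dx)\le\exp(Tb\|v\|^2)$ when $\|v\|_\infty\le1$. Markov's inequality with $v=(u-u_0)/(8b)$ bounds the probability of the above event by $\exp(-T\|u-u_0\|^2/(64b))$. A union bound then gives, for $k\ge2$,
$$\PP\big(3\cdot2^k\e<\|\hat s-u_0\|\le6\cdot2^k\e\big)\le\exp\Big(-\frac{T4^k\e^2}{8b}\Big)\le e^{-4^k/(8b)} .$$
Summing over $k$, we obtain $\EE\|\hat s-s\|^2\le C\e^2$. \qed

\end{document}
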